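# When Does a Real Ensemble Become Quantum? A Sharp Criterion for Phase Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smolin's real ensemble model reproduces quantum mechanics when all systems with the same observable value share one phase. Gould and Afshordi extended the model to unaligned phases, and gave numerical and heuristic evidence that the phase variance decays as $t^{-2n}$ with $n\ge1$, or exponentially. Here we treat their full nonlinear equations rigorously, allowing non-diagonal, time-dependent Hamiltonians and narrow phase distributions of any shape. For quantum evolutions that avoid nodes and have a non-vanishing mean phase drift, we find a necessary and sufficient condition for alignment with a small time-integrated squared spread. Under this condition, the ensemble is asymptotic to an exact Schrödinger solution. The rates depend on a kernel parameter $\lambda$. For $\lambda>0$, finitely many phases give exactly $n=1+2/\lambda$. A distribution with edge exponent $\gamma>0$ converges with $n=1$ and an explicit coefficient if $\gamma<2/\lambda$, and is unstable if $\gamma>2/\lambda$. For the broad kernels previously thought to converge exponentially, we prove that, with a diagonal Hamiltonian, no unaligned state with finitely many phases does so.

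## 1 Introduction

Bell's theorem forces any hidden variable account of quantum correlations to be non-local [1]. Such accounts typically admit non-equilibrium states that permit instantaneous signalling [2], so they must explain why these states are not observed. For pilot-wave theory, the explanation rests on a coarse-grained $H$-theorem and on simulations [3]. Relaxation is not automatic, however: equilibrium is unstable in Bohm's second-order dynamics [4].

In Smolin's real ensemble model [5], each system carries an observable value and a phase, and copies both from other members of its ensemble. The Schrödinger equation follows if the phase is a function of the observable value. Smolin left open whether this *phase alignment* is an attractor.

Gould and Afshordi [6] formulated the dynamics away from alignment, using a kernel $F$ on phase differences. They simulated spin-$\frac12$ systems and, for diagonal Hamiltonians, studied a truncated equation controlled by

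$$\lambda=-\tfrac12F''(0)-1. \tag{1}$$

For $\lambda>0$, a scaling ansatz gave a one-parameter family of profiles with variance proportional to $t^{-2}$. For $\lambda<0$ they argued for exponential convergence, although their flat kernel did not converge numerically. To our knowledge, theirs is the strongest analysis available, and no convergence theorem has been proved for these equations.

In this paper we prove such a theorem, together with a converse and exact rates. Below, $\gamma$ is the power with which the cumulative probability vanishes at the leading edge of the phase distribution.

| Kernel | Initial phases | Result |
|---|---|---|
| $\lambda>0$ | finitely many | variance $\sim Kt^{-2-4/\lambda}$ |
| $\lambda>0$ | $0<\gamma<2/\lambda$ | variance $\sim Kt^{-2}$, with $K$ and the profile explicit |
| $\lambda>0$ | $\gamma>2/\lambda$ | spread is unstable |
| $\lambda<0$ | any unaligned state | spread is unstable |

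We build on three earlier ideas. The Riccati form of the truncated phase equation, and its scaling profiles, are from [6]. The integration of Riccati flows by Möbius maps is standard for coupled oscillators [7, 8]. Selection of a scaling profile by the edge of the initial data is known in the theory of Ostwald ripening [9, 10].

Sec. 2 sets up the model, and Sec. 3 treats two phases exactly. Sec. 4 proves the criterion and the rates. Sec. 5 follows the variance beyond the regime of small spread. Sec. 6 discusses implications and limitations, and Sec. 7 concludes.

## 2 Real Ensemble Theory: the framework

### 2.1 Evolution Equations

The observable takes values $a=1,\dots,P$. The Hamiltonian $H(t)$ is a bounded, continuous, Hermitian matrix function, and $\hbar=1$.

The kernel $F\ge0$ is even and $2\pi$-periodic, with $F(0)=1$. We assume that $F'$ is Lipschitz, that $F$ is $C^3$ near $0$, and that $\lambda\neq0$. The examples of [6] are $F_0=1$ and, for $c\ge1$,

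$$F_c(x)=\begin{cases}\cos^2(cx/2),&|x|\le\pi/c,\\0,&\pi/c\le|x|\le\pi,\end{cases}\qquad \lambda=\frac{c^2}{4}-1 .$$

Throughout, $p=4/\lambda$.

The value $a$ has probability $\rho_a>0$. Its phases $\phi_a(t,\xi)$ are labelled by $\xi$ in the support of a probability measure $\nu_a$ on $[0,1]$. Their conditional weights are $m_a(t,\xi)\nu_a(d\xi)$, with $m_a(0,\xi)=1$. Let $\langle\cdot\rangle_a$ denote the average with these weights, and define

$$f_a(\phi)=\langle F(\phi-\phi_a)\rangle_a,\qquad \Psi_a=\sqrt{\rho_a}\,\big\langle f_a^{1/2}e^{-i\phi_a}\big\rangle_a,\qquad \Omega_a=\frac{(H\Psi)_a}{\sqrt{\rho_a}} .$$

With $H_{ab}=R_{ab}e^{i\beta_{ab}}$, the equations of [6, Sec. 2.1] read

$$\begin{aligned}\dot\phi_a&=v_a(\phi_a),& v_a(\phi)&=f_a^{-1/2}\,\mathrm{Re}(e^{i\phi}\Omega_a),\\ \frac{d}{dt}\ln(\rho_am_a)&=g_a(\phi_a),& g_a(\phi)&=2f_a^{1/2}\,\mathrm{Im}(e^{i\phi}\Omega_a).\end{aligned}\tag{2}$$

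Total probability is conserved, since $\sum_a\rho_a\langle g_a\rangle_a=2\,\mathrm{Im}(\Psi^\dagger H\Psi)=0$.

Each $f_a$ is positive on the compact set of occupied phases. Hence (2) is a locally Lipschitz ODE for $\phi_a$ and $\ln(\rho_am_a)$, regarded as continuous functions of $\xi$. It has a unique maximal solution, and distinct phases with the same $a$ never meet.

### 2.2 Distance from Equilibrium

When the phases of value $a$ lie in a short arc, we treat them as real numbers. Let $D_a$ be their diameter (the *spread*) and $V_a\le D_a^2$ their variance. Put

$$\hat D=\max_aD_a,\qquad \hat V=\max_aV_a,\qquad \psi_a=\sqrt{\rho_a}\,e^{-i\langle\phi_a\rangle_a}.$$

Let $\mathcal U(t)$ be the Schrödinger propagator, and let $\psi^0(t)=\mathcal U(t)\psi(0)$. Relaxation will be driven by the quantum phase velocity divided by the amplitude,

$$k_a[\psi]=\frac{\mathrm{Re}\big(\bar\psi_a(H\psi)_a\big)}{|\psi_a|^3}.$$

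We call $\psi(0)$ *admissible* if there are $r,L,\kappa_0>0$ and signs $\eta_a$ such that, for all $a$ and $t\ge0$,

$$|\psi_a^0(t)|^2\ge4r,\qquad \eta_a\int_t^{t+L}k_a[\psi^0]\,dt'\ge2\kappa_0L. \tag{3}$$

The function $k_a$ itself may change sign. Three cases illustrate the condition:

1. For constant diagonal $H$, it says only that all $H_{aa}\ne0$.
2. For a constant traceless spin-$\frac12$ Hamiltonian, $\mathrm{Re}(\bar\psi_a(H\psi)_a)=\frac12(\psi^\dagger H\psi+H_{aa})$ is conserved. Every state with $\psi^\dagger H\psi\neq\pm H_{11}$ is therefore admissible.
3. For any constant $H$, the first condition makes $k_a[\psi^0]$ quasi-periodic, so its window averages converge uniformly to a mean. The second condition says that this mean is non-zero. For each $a$, this fails for exactly one choice of the zero of energy.

Set $s_a=\eta_a\,\mathrm{sgn}\,\lambda$. The *leading edge* is the largest phase if $s_a=1$, and the smallest if $s_a=-1$. Let $z_a\in[0,1]$ be the distance of a phase from this edge, in units of $D_a$. We choose the labels $\xi=z_a(0)$.

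Initial data are thus specified by $\psi(0)$, the *widths* $\varepsilon_a=D_a(0)$, and the *shapes* $\nu_a$, whose supports contain $0$ and $1$. A value with $\varepsilon_a=0$ stays aligned, and is omitted from all conditions on shapes.

For constant diagonal $H$, the values decouple. If $H_{aa}\ne0$, rescaling time and possibly reflecting phases reduces that value to $P=1$, $H=1$. We call this the *diagonal model*.

## 3 Discrete Systems: Two Phases per Value of Observable

Call a kernel *broad* if $\lambda<0$ and $F(x)>\cos^2x$ for $0<|x|\le\pi/2$. The kernels $F_0$ and $F_c$ with $1\le c<2$ are broad.

Take two phases in the diagonal model, with weights $w_1,w_2$. In terms of $d=\phi_1-\phi_2$ and $y=\ln(w_1/w_2)$, Eq. (2) becomes

$$\dot y=2\sqrt\Delta\,\sin d,\qquad \dot d=\tanh\frac y2\,\Big(1-\frac{\cos d}{\sqrt\Delta}\Big), \tag{4}$$

where $\Delta=f(\phi_1)f(\phi_2)=F(d)+w_1w_2(1-F(d))^2$.

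**Proposition.** *For a broad kernel, the solution of (4) with equal initial weights and any $d(0)\in(0,\pi)$ is periodic.*

*Proof.* Since $\Delta\ge F(d)$, the last factor in (4) has a positive lower bound for $d(0)\le d\le\pi$, uniformly in $y$. Thus $y$ and $d$ increase, and $d$ reaches $\pi$ at a finite time $T$. Since $\dot y$ is bounded, $y(T)$ is finite.

The maps $(t,y,d)\mapsto(-t,-y,d)$ and $(t,y,d)\mapsto(2T-t,y,2\pi-d)$ are symmetries of (4). By uniqueness, both preserve this solution. Hence it has period $4T$. ∎

For these kernels, non-convergent solutions therefore start arbitrarily close to quantum mechanics.

## 4 Nonlinear Theory near Equilibrium

We return to general $H(t)$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. In Secs. 4.1 and 4.2, constants depend only on $F$, $P$, $\sup\|H\|$ and the constants in (3). They do not depend on the shapes.

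### 4.1 Integrating the Equations with Controlled Error

Fix $\delta_0$ so small that $F$ is $C^3$ and at least $\frac12$ on $[-\delta_0,\delta_0]$. Suppose that $\hat D\le\delta_0$ and all $\rho_b\ge r$. The right-hand sides of (2) are then bounded, so the solution continues as long as these inequalities hold.

Fix $a$, drop its subscript, and set $x=\phi-\langle\phi\rangle$. On the interval spanned by the phases, Taylor's theorem gives

$$f=1+O(x^2+V),\qquad f'=-2(\lambda+1)x+O(D^2).$$

In particular, $\Psi_b=\psi_b(1+O(V_b))$ for every $b$. Define the bounded real quantities $E,\Gamma$ by $E+i\Gamma=(H\Psi)_a/\psi_a$. Then, exactly,

$$v=f^{-1/2}(E\cos x-\Gamma\sin x),\qquad g=2f^{1/2}(E\sin x+\Gamma\cos x),$$

and so

$$\begin{gathered}v=E-\Gamma x+O(x^2+V),\qquad g=2\Gamma+2Ex+O(x^2+V),\\ v'=-\Gamma+\lambda Ex+O(D^2).\end{gathered}\tag{5}$$

Averaging gives $\dot\rho/\rho=\langle g\rangle=2\Gamma+O(V)$ and $\frac{d}{dt}\langle\phi\rangle=\langle v\rangle+\langle xg\rangle=E+O(V)$. Therefore

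$$i\dot\psi=H\psi+O(\hat V),\qquad k\equiv E/\sqrt\rho=k_a[\psi]+O(\hat V). \tag{6}$$

Now introduce a rescaled spread $Y$ and a clock $\tau$:

$$Y=\sqrt\rho\,D,\qquad \dot\tau=\tfrac\lambda2sED=\tfrac\lambda2skY,\qquad\tau(0)=0. \tag{7}$$

The clock need not be monotone. We have $x=sD(\langle z\rangle-z)$. Averaging $v'$ over the interval between two phases, at positions $z\neq z'$, gives

$$\frac{d}{dt}\ln\big(D|z-z'|\big)=-\Gamma+\big(2\langle z\rangle-z-z'\big)\dot\tau+O(D^2).$$

Apply this to the pairs $(0,1)$, $(z,0)$ and $(z,1)$, and use $\frac{d}{dt}\ln m=g-\langle g\rangle$. The terms in $\Gamma$ cancel. Up to errors $O(D^2)$ that are uniform in $\xi$, we obtain

$$\frac{\dot Y}{Y}=(2\langle z\rangle-1)\dot\tau,\quad \frac{\dot z}{z}=(1-z)\dot\tau,\quad \frac{d}{dt}\ln(1-z)=-z\dot\tau,\quad \frac{\dot m}{m}=p(\langle z\rangle-z)\dot\tau. \tag{8}$$

Let $I=\int_0^tD^2dt'$, $\ \ln\hat u=\int_0^tz\dot\tau\,dt'$ and $B=\int_0^t\langle z\rangle\dot\tau\,dt'$. Integrating (8) gives, up to factors $e^{O(I)}$,

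$$Y=Y(0)e^{2B-\tau},\qquad z=\frac{\xi e^\tau}{\hat u},\qquad 1-z=\frac{1-\xi}{\hat u},\qquad m=e^{pB}\hat u^{-p}.$$

These relations also hold at $\xi=0,1$. To close them, define

$$u_\tau(\xi)=1-\xi+\xi e^\tau,\qquad Z(\tau)=\int u_\tau^{-p}\,d\nu,\qquad W(\tau)=e^{-\tau}Z(\tau)^{-2/p}.$$

Adding the relations for $z$ and $1-z$ gives $\hat u=u_\tau e^{O(I)}$. The normalization $\int m\,d\nu=1$ then gives $e^{pB}Z=e^{O(I)}$. We conclude that

$$z=\frac{\xi e^\tau}{u_\tau}\,e^{O(I)},\qquad m=\frac{u_\tau^{-p}}{Z(\tau)}\,e^{O(I)},\qquad Y=Y(0)\,W(\tau)\,e^{O(I)}. \tag{9}$$

Eq. (9) holds for the full equations and does not require $I$ to be small. It can be restarted at any time, using the shape at that time.

The derivative of $\ln W$ is $-1+2Z^{-1}\int(\xi e^\tau/u_\tau)u_\tau^{-p}d\nu$, so

$$W(0)=1,\qquad |(\ln W)'|\le1. \tag{10}$$

### 4.2 Approaching Quantum Mechanics

The outcome is decided by one number for each shape:

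$$M_a=\int_0^\infty W_a\,d\tau=\int_0^\infty e^{-\tau}\left[\int\frac{\nu_a(d\xi)}{(1-\xi+\xi e^\tau)^{4/\lambda}}\right]^{-\lambda/2}d\tau. \tag{11}$$

By (10), $W_a(\tau)\le M_a$ for all $\tau\ge0$, so $1\le M_a\le\infty$. Put $\mu=\max_a\varepsilon_aM_a$.

**Theorem 1.** *Let $\psi(0)$ be admissible. There are constants $\delta,\mu_1,\mu_2,C>0$ with the following property. Let $T^*$ be the first time at which $\hat D$ or $\int_0^t\hat D^2dt'$ is at least $\delta$.*

*(a) If $\mu\le\mu_1$, the solution exists for all $t\ge0$ and $T^*=\infty$. Moreover,*

$$\hat D\le C\mu,\qquad \hat D\to0,\qquad \int_0^\infty D_a^2\,dt\asymp\varepsilon_aM_a .$$

*There is an exact Schrödinger solution $\psi^+$ such that*

$$\|\psi(t)-\psi^+(t)\|\le C\int_t^\infty\hat V\,dt'\to0,\qquad \|\psi^+(t)-\psi^0(t)\|\le C\mu. \tag{12}$$

*(b) If $\mu>\mu_2$, then $T^*<\infty$.*

*In particular, for fixed shapes and sufficiently small widths, $T^*=\infty$ if and only if every $M_a$ is finite.*

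*Proof.* Take $\delta\le\delta_0$ small, and consider $t<T^*$. While all $\rho_b\ge r$, Eq. (6) and unitarity give $\|\psi-\psi^0\|\le C\delta$. By (3), this improves the bound to $\rho_b\ge2r$. Hence Sec. 4.1 applies throughout $[0,T^*)$, and $k=k_a[\psi^0]+O(\delta)$ there.

Let $t_n=nL$ and $\tau_n=\tau(t_n)$. By (8), $\dot Y/Y=O(\delta)$, so $Y=Y(t_n)(1+O(\delta))$ on $[t_n,t_{n+1}]$. For each complete window, (3) and (7) give

$$\tau_{n+1}-\tau_n=Y(t_n)\left[\frac{|\lambda|}{2}\,\eta_a\int_{t_n}^{t_{n+1}}k_a[\psi^0]\,dt+O(\delta)\right]\asymp D_a(t_n).$$

Thus $\tau_n$ increases. By (9), $D_a(t_n)\asymp\varepsilon_aW_a(\tau_n)$, and by (10), $W_a$ varies by a bounded factor on $[\tau_n,\tau_{n+1}]$. It follows that

$$\int_{t_n}^{t_{n+1}}D_a^2\,dt\ \asymp\ D_a(t_n)^2\ \asymp\ \varepsilon_a\int_{\tau_n}^{\tau_{n+1}}W_a\,d\tau. \tag{13}$$

A final incomplete window contributes at most $CD_a(t_n)^2$. Since $W_a\le M_a$, we obtain $\hat D\le C\mu$ and $\int_0^t\hat D^2\le C\mu$ on $[0,T^*)$. If $C\mu<\delta$, continuity forces $T^*=\infty$.

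Now suppose only that $T^*=\infty$. Then $\sum_nD_a(t_n)^2<\infty$, so $D_a\to0$. This forces $\tau_n\to\infty$, since $W_a$ is bounded below on bounded intervals. Summing (13) gives $\int_0^\infty D_a^2\asymp\varepsilon_aM_a$. In particular $\mu\le C\delta$, which proves (b).

Finally, (6) shows that the derivative of $\mathcal U(t)^{-1}\psi(t)$ is $O(\hat V)$, which is integrable. Its limit defines $\psi^+(0)$ and yields (12). ∎

We can now evaluate the criterion. Say that $\nu$ has *edge exponent* $\gamma\ge0$ if

$$\nu([0,\xi])\sim A\xi^\gamma\quad\text{as }\xi\to0,\qquad A>0 .$$

Finitely many phases give $\gamma=0$, and a uniform distribution gives $\gamma=1$. For $\lambda>0$, integration by parts with $\Lambda=e^\tau-1$ gives

$$Z=(1+\Lambda)^{-p}+p\Lambda\int_0^1\frac{\nu([0,\xi])\,d\xi}{(1+\Lambda\xi)^{p+1}}. \tag{14}$$

Hence, with shape-dependent constants,

$$W(\tau)\asymp\begin{cases}e^{(\lambda\gamma/2-1)\tau},&\gamma<p,\\ e^\tau(1+\tau)^{-\lambda/2},&\gamma=p,\\ e^\tau,&\gamma>p.\end{cases} \tag{15}$$

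So for $\lambda>0$, **$M$ is finite exactly when $\gamma<2/\lambda$.** If the leading phase has weight $w_*>0$, then $Z\ge w_*$ and $M\le w_*^{-\lambda/2}$. Widths $\varepsilon\le\mu_1w_*^{\lambda/2}$ then suffice, however the other phases are arranged.

For $\lambda<0$, every shape has $Z\asymp e^{|p|\tau}$. Thus $W\asymp e^\tau$ and $M=\infty$.

### 4.3 Power Law Convergence: $\lambda>0$, $\gamma<2/\lambda$

In the setting of Theorem 1(a), define

$$S_a(t)=\left|\int_0^tk_a[\psi^+]\,dt'\right| .$$

By (3) and (12), $S_a\asymp t$ for large $t$, provided $\mu_1$ is small. For constant $H$, the ratio $S_a/t$ has a positive limit.

**Theorem 2.** *Assume the hypotheses of Theorem 1(a), and let $\nu_a$ have edge exponent $0\le\gamma<2/\lambda$. As $t\to\infty$,*

$$\sqrt{\rho_a}\,D_a\sim\frac{4}{\lambda(2-\lambda\gamma)\,S_a(t)}. \tag{16}$$

*If $\gamma>0$, the law of $z_a$ converges weakly to the Beta law with density proportional to $z^{\gamma-1}(1-z)^{p-\gamma-1}$, and*

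$$\rho_aV_a\sim\frac{\gamma(4-\lambda\gamma)}{(4+\lambda)(2-\lambda\gamma)^2}\;S_a(t)^{-2}. \tag{17}$$

*If $\nu_a$ has finite support, there is $K_a\in(0,\infty)$ such that*

$$\rho_aV_a\sim K_a\,S_a(t)^{-2-4/\lambda}. \tag{18}$$

*Proof.* We know that $\tau\to\infty$. First omit the error factors in (9), and substitute $y=\xi e^\tau$. Then $u_\tau=1+(1-e^{-\tau})y$ and $z=y/u_\tau$.

In the variable $y$, the measure $e^{\gamma\tau}\nu$ has a distribution function that converges to $Ay^\gamma$ and is bounded by $A'y^\gamma$. The integral of $u_\tau^{-p}$ over $y>R$ is therefore $O(R^{\gamma-p})$, uniformly for large $\tau$. Since $\gamma<p$, the normalized weights converge. For $\gamma>0$ the limit is proportional to $y^{\gamma-1}(1+y)^{-p}dy$, and $z=y/(1+y)$ turns this into the stated Beta law. For $\gamma=0$ the limit is a point mass at $z=0$.

To account for the errors, restart (9) at a time $t_0$. The phase flow up to $t_0$ is $C^1$ with positive derivative, and $m(t_0,\cdot)$ is continuous and positive. So the new shape has the same edge exponent, and hence the same limit law. The error factors change the average of any Lipschitz function of $z$ by $O(\int_{t_0}^\infty D^2)$. Letting $t\to\infty$ and then $t_0\to\infty$ proves convergence for the full equations. In particular,

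$$\langle z\rangle\to\frac\gamma p,\qquad \mathrm{Var}\,z\to\frac{\gamma(p-\gamma)}{p^2(p+1)}.$$

By (7) and (8),

$$\frac{d}{dt}\frac1Y=\frac\lambda2\,sk\,\big(1-2\langle z\rangle\big)+O(D).$$

Here $k$ is bounded, and $k-k_a[\psi^+]\to0$. Integration gives $1/Y=\frac\lambda2(1-2\gamma/p)S_a+o(t)$, which is (16). Eq. (17) follows from $\rho V=Y^2\,\mathrm{Var}\,z$.

For finite support, the weight of the non-leading phases tends to zero by (9). The Cauchy–Schwarz inequality then gives $\langle z\rangle^2=o(\langle z^2\rangle)$. Restart at $t_0$, and let $w_*$ be the leading weight at that time. Without the error factors, (9) gives

$$Z\to w_*,\qquad \langle z^2\rangle\sim\frac{e^{-p\tau}}{w_*}\int_{\xi>0}\xi^{-p}d\nu,\qquad Y^p\sim Y(t_0)^p\,\frac{e^{-p\tau}}{w_*^2}.$$

For the full equations, the upper and lower limits of $\mathrm{Var}\,z/Y^p$ are therefore finite and positive. Their ratio is at most $\exp(C\int_{t_0}^\infty D^2)$. Since $t_0$ is arbitrary, they coincide, and (16) gives (18). ∎

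For finitely many phases, the exponent is thus

$$n=1+\frac2\lambda,\qquad\text{which is }\ \frac{c^2+4}{c^2-4}\ \text{ for }F_c,\ c>2 .$$

If all values have finitely many phases, (12) gives $\|\psi-\psi^+\|=O(t^{-1-4/\lambda})$.

In the diagonal model with $\lambda>0$, (18) holds for *every* unaligned solution with finitely many phases and $D\to0$, whatever its initial width. Indeed, once $D<\pi$, the leading phase $\phi_*$ has $g(\phi_*)=2f(\phi_*)^{1/2}\langle f^{1/2}\sin(\phi_*-\phi)\rangle\ge0$. Its weight cannot decrease, so $M$ stays bounded. Theorem 1(a) then applies from a late time onward.

### 4.4 Instability: $\lambda<0$ or $\gamma>2/\lambda$

**Theorem 3.** *Fix an admissible $\psi(0)$ and the shapes. Suppose that either*

*(i) $\lambda<0$, or*

*(ii) $\lambda>0$, every shape has an edge exponent different from $2/\lambda$, and at least one exponent exceeds $2/\lambda$.*

*Then there is $\delta'>0$ such that $\hat D\geq\delta'$ at some finite time, however small the positive widths are.*

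*Proof.* We have $\mu=\infty$, so $T^*<\infty$. If $\hat D(T^*)\ge\delta$, we are done. Otherwise $\int_0^{T^*}\hat D^2=\delta$.

By the evaluation of $W$ in Sec. 4.2, each value $b$ satisfies either $M_b<\infty$ or $\int_0^\tau W_b\le C_bW_b(\tau)$. In both cases, (13) gives $\int_0^{T^*}D_b^2\le C_b'\sup_{t\le T^*}D_b$, with $C_b'$ independent of the widths. Summing over $b$ gives $\sup_{t\le T^*}\hat D\ge\delta/\sum_bC_b'$. ∎

## 5 Variance beyond Small Spreads

A growing spread might be carried by phases of negligible weight. We now show, in the diagonal model, that the variance is affected as well. We use the circular variance

$$\mathcal V=1-|\langle e^{i\phi}\rangle|^2 .$$

Since $1-\cos y\le y^2/2$, it is at most the ordinary variance for any choice of real representatives of the phases. Lower bounds on $\mathcal V$ therefore apply to the variance used in [6].

### 5.1 Two Estimates

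**Escape of the spread.** Suppose that $W(\tau)\ge c_0e^{\beta\tau}$ for $\tau\geq0$, with $c_0,\beta>0$. We claim that $D$ must exceed a level $\delta_*$ that depends only on $F$ and $\beta$.

Assume instead that $D\le\delta_*$ always. Here $E=1+O(V)$, so $\dot\tau\asymp D$ and $I\le C\delta_*\tau$. By (9),

$$D\ge c_0\,\varepsilon\,e^{(\beta-C'\delta_*)\tau}.$$

If $C'\delta_*<\beta$, then $D$ is bounded below. Hence $\tau\to\infty$, and so $D\to\infty$, a contradiction.

**Motion of outlying phases.** Suppose that $\mathcal V$ is small. Choose a small $x_0$ with $F\ge\frac12$ on $[-x_0,x_0]$. Let $\chi$ be smooth, odd and periodic, supported in that interval modulo $2\pi$, with $\chi(x)=x$ for $|x|\le x_0/2$.

At $\theta_0=\arg\langle e^{i\phi}\rangle$, the function $\theta\mapsto\langle\chi(\phi-\theta)\rangle$ is $O(\mathcal V)$, because $\chi(x)-\sin x=O(1-\cos x)$. Its derivative is $-1+O(\mathcal V)$ for $|\theta-\theta_0|\le x_0/4$. It therefore has a unique nearby zero $\theta(t)=\theta_0+O(\mathcal V)$, which is $C^1$ in time.

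In this section, $x=\phi-\theta\in(-\pi,\pi]$. Both $\langle x\rangle$ and $\langle x^2\rangle$ are $O(\mathcal V)$. Since $F'$ is Lipschitz,

$$f=F(x)+O(\mathcal V),\qquad \Psi=e^{-i\theta}\big(1+O(\mathcal V)\big).$$

Differentiating $\langle\chi(x)\rangle=0$ gives $\dot\theta\langle\chi'\rangle=\langle\chi'v+\chi g\rangle$. On the support of $\chi$, both $v-1$ and $\chi g$ are $O(x^2+\mathcal V)$. Hence $\dot\theta=1+O(\mathcal V)$, and every occupied phase obeys

$$\dot x=\frac{\cos x+O(\mathcal V)}{\sqrt f}-1+O(\mathcal V),\qquad \frac{\dot m}{m}=2\sqrt f\,\big(\sin x+O(\mathcal V)\big). \tag{19}$$

On compact sets where $F>0$, the first equation becomes

$$\dot x=h(x)+O(\mathcal V),\qquad h(x)=\frac{\cos x}{\sqrt{F(x)}}-1=\frac\lambda2x^2+O(|x|^3). \tag{20}$$

### 5.2 Growth of the Variance: $\lambda>0$

**Theorem 4.** *In the diagonal model, let $\lambda>0$, and suppose that $\nu([0,\xi])\le A\xi^\gamma$ with $\gamma>2/\lambda$. There are $\varepsilon_*,V_*>0$, depending only on $F$ and $\gamma$, such that no solution with $0<\varepsilon\le\varepsilon_*$ exists for all $t\ge0$ with $\mathcal V\le V_*$. If $\lambda>2$, this applies to every bounded density.*

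*Proof.* Decreasing $\gamma$ if necessary, we may take $\gamma<p$. Then (14) gives $W\ge c_0e^{(\lambda\gamma/2-1)\tau}$, so $D$ must exceed $\delta_*$.

Choose $b<\min(x_0,\delta_*/2)$ with $h(\pm b)>0$. Suppose that $\mathcal V\le V_*$ for all time, with $V_*$ small. By (19) and (20), $\dot x>0$ at $x=\pm b$, and $\dot x<0$ at $x=2\pi/3$.

For small $\varepsilon_*$, all phases start in $(-b,b)$. Some phase must leave this interval, and it can only leave through $b$. By continuity in $\xi$, a set of labels of positive weight enters $(b,2\pi/3)$ and is trapped there.

Let $q(t)$ be the weight of this set. Cover the circle by $N_0$ arcs of length $x_0$. One arc carries at least $q/N_0$ of the trapped weight, and $f\ge q/(2N_0)$ on that arc. On the trapping interval, $\sin x+O(\mathcal V)$ has a positive lower bound. Hence (19) gives $\dot q\ge c_1q^{3/2}$ with $c_1>0$, contradicting $q\le1$.

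For a bounded density, take $\gamma=1$. ∎

### 5.3 No Exponential Convergence: Broad Kernels

With finitely many phases, solutions of the diagonal model exist for all time. This is because $g$ is bounded, and $f$ at each phase is at least the weight of that phase.

**Theorem 5.** *In the diagonal model with a broad kernel, every unaligned solution with finitely many phases satisfies*

$$\limsup_{t\to\infty}\ t^2\,\mathcal V(t)>0 .$$

*No assumption is made on the initial spread.*

*Proof.* Suppose that $\mathcal V=o(t^{-2})$. For $\lambda<0$, the escape estimate holds with $\beta=1$ from any starting time. Choose $b<\min(x_0,\delta_*/2)$ so small that $h(x)\ge-|\lambda|x^2$ and $2\sqrt{F(x)}\sin x\ge x$ on $[0,b]$. Then at arbitrarily late times, some phase has $|x|>b$.

At late times, $\dot x\le-c_1<0$ throughout $b\le|x|\le\pi$. To see this, pick $x_1\in(\pi/2,\pi)$ with $F>0$ on $[0,x_1]$. For $|x|\le x_1$, use (20) and $h<0$. For $|x|\ge x_1$, the fraction in (19) is negative.

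The outlying phase therefore moves downward around the circle and reaches $x=b$ at some late time $t_0$. Compare it with

$$\underline x(t)=\big[b^{-1}+2|\lambda|(t-t_0)\big]^{-1}\ge c_2/t ,$$

where $c_2>0$ is independent of $t_0\ge1$. If $t_0$ is large enough, then at any contact $x=\underline x$,

$$\dot x\ge-|\lambda|\underline x^2-C\mathcal V>-2|\lambda|\underline x^2=\dot{\underline x}.$$

Thus $c_2/t\le x\le b$ for all $t\ge t_0$. Eq. (19) now gives $\dot m/m\ge c_2/t-o(t^{-2})$. The weight of this phase grows without bound, which is impossible. ∎

## 6 Discussions

### 6.1 Comparison with the Earlier Analysis

The scaling profiles of [6, Sec. 4.1] contain a free constant $\sigma>1$. Theorem 2 shows that they are limits of the full dynamics, and fixes $\sigma=2/(2-\lambda\gamma)$. Their domain of attraction can be quite restricted. For a narrow uniform distribution and the kernel $F_c$ with $c\neq2$, the criterion holds exactly when $2<c<2\sqrt3$. For $F_{100}$, which was simulated in [6] with three phases, every narrow bounded density is unstable by Theorem 4.

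Theorem 5 conflicts with the exponential decay reported in [6] for $F_1$. For the equations as printed there, such decay cannot persist. One possible explanation is that weights become extremely small before they revive. For two initially equal weights, (9) gives $w_1w_2\asymp(\varepsilon/D)^{16/3}$ during the initial growth of the spread. We have not examined the simulations.

### 6.2 Many Phases and Absolute Energy

Consider $N$ equally spaced, equally weighted phases. As $N\to\infty$, the function $W$ converges pointwise to that of the uniform distribution. For $\lambda\ge2$, Fatou's lemma then gives $M\to\infty$. By Theorem 1(b), the range of widths for which $T^*=\infty$ shrinks to zero. Stability with a few phases is therefore not evidence of stability with very many.

The dependence on absolute energy found in [6] extends to non-diagonal Hamiltonians. The relevant quantity is the time average of $k_a$. A shift $H\to H+E_0$ adds $E_0/|\psi_a|$ to $k_a$. It can thus change the rate, and even exchange the leading and trailing edges.

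### 6.3 Alternative Non-Equilibrium Model

The alternative model of [6, Sec. 5.5] replaces $f^{1/2}$ by $f^{-1/2}$ in $\Psi$ and in $g$. In those two places, Sec. 4.1 uses only $f=1+O(x^2+V)$. Theorems 1–3 therefore hold for that model too, with the same criterion and exponents.

### 6.4 Remaining Questions

We have not treated $\lambda=0$, evolutions that approach nodes, or a vanishing mean phase drift. Theorems 4 and 5 are proved only for diagonal Hamiltonians, and we do not determine the eventual fate of unstable solutions. As in [6], the number of systems is taken to be infinite. In a finite ensemble, a phase of very small weight can disappear by chance, which may cut off the instabilities.

## 7 Conclusions

We have reduced local relaxation in the Gould–Afshordi model, around any admissible quantum evolution, to the finiteness of the integral (11). When it is finite, sufficiently narrow ensembles align and approach an exact Schrödinger solution. The variance decays as $t^{-2-4/\lambda}$ for finitely many phases, and as $t^{-2}$ for edge exponents $0<\gamma<2/\lambda$. Larger edge exponents, and all kernels with $\lambda<0$, lead to instability of the spread. Whether this model relaxes to quantum mechanics therefore depends on the initial phase distribution as well as on the kernel.
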